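\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\title{Separators, Fitch sets and two-state parsimony distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A phylogenetic tree describes the ancestry of a set of species (``taxa''), and
its parsimony score on a character is the least number of mutations with which
it can explain that character. The \emph{two-state maximum parsimony distance}
of two trees is the largest gap between their scores on a character with two
states. Kelk, Meuwese and Wagner showed that for binary trees on $n$ taxa this
distance can be computed in time $O(1.5895^n\cdot\mathrm{poly}(n))$. Their
proof passes through convex characters and matchings, and ends with a computer
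verification. We give a short, elementary proof, which also lowers the running
time to $O(2^{n/2}\cdot n)$. First, we choose at most $n/2$ nodes of one tree
that separate all its taxa from each other. Second, we show that once the
states of these nodes have been guessed, a best character can be found in one
pass over the other tree.
\end{abstract}

\section{Introduction}

The evolutionary history of a set $X$ of species is commonly drawn as a binary
tree with leaf set $X$, called a \emph{phylogenetic tree} \cite{SS}. Different
data or methods often lead to different trees, and one then wants to measure
how much they disagree. The \emph{maximum parsimony distance} $d_{MP}$
\cite{FK,MW} does so by looking for a character that one tree explains with
many fewer mutations than the other. Allowing only characters with two states
gives the variant $d^2_{MP}$ studied here.

Both distances are NP-hard to compute, even for binary trees \cite{KF}. It is
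therefore natural to look for exact algorithms with running time $O^*(c^n)$
for a small constant $c$, where $n=|X|$ and $O^*$ hides polynomial factors. For
$d_{MP}$, Kelk and Stamoulis \cite{KS} obtained $O^*(1.6181^n)$ by listing
convex characters. For $d^2_{MP}$, exhaustive search takes time $O^*(2^n)$, and
the main theorem of Kelk, Meuwese and Wagner \cite[Theorem~7]{KMW} improves
this to $O^*(\alpha^n)$, where
\[
\alpha=\big(13384+8\sqrt{2793745}\big)^{1/22}\approx 1.5895 .
\]
They show that an optimal character can be recovered from a special kind of
convex character, and encode such characters as ``legal'' matchings in an
auxiliary tree. They then bound the number of these matchings by means of a
five-dimensional bilinear recursion and a set of $62$ vectors, whose invariance
property is checked by computer. A thirteen-dimensional recursion, also checked
by computer, gives $O^*(1.5834^n)$ \cite[Section~6.3]{KMW}. We know of no
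better bound and no other proof. Parameterised results for $d^2_{MP}$ can be
found in \cite{KIS,Deen}.

In this article we prove the main theorem of \cite{KMW} in a stronger form,
with $\sqrt2\approx1.4143$ in place of $\alpha$. The idea is to enumerate the
states of a few \emph{internal} nodes instead of enumerating characters. At
most $n/2$ internal nodes suffice to separate all taxa of the first tree. When
their states are fixed, the number of mutations in that tree becomes a sum with
one term per taxon. The first tree can then be forgotten, and what remains is a
dynamic program on the second tree. No convex characters, matchings or computer
checks are needed, and we use no result of \cite{KMW}. (That paper also
contains bounds on the number of matchings in trees, and algorithms for
agreement forests. These are of independent interest and are not reproved
here.)

The tools are all classical. Fixing some variables so that the remaining
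problem can be solved on a tree is known as \emph{cutset conditioning}
\cite{Dechter}, and the greedy construction of our separator is folklore. The
dynamic program rests on Fitch's algorithm \cite{Fitch,Hartigan}. Similar
recursions, with sums in place of maxima, give the distribution of the
parsimony score of a random character \cite{MS,SGW}. The closest earlier idea
is that of Kelk, van Iersel and Scornavacca \cite{KIS}, who optimise over all
two-state characters by simulating Fitch's algorithm on both trees in monadic
second order logic. Our contribution is the observation that a separator of
just one tree is a sufficient cutset.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:first} deals with the
first tree, and Section~\ref{sec:second} deals with the second tree and proves
the theorem. Section~\ref{sec:disc} discusses the limits of the method and its
extension to more states.

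\section{Preliminaries}\label{sec:pre}

By a \emph{tree on $X$} we mean an unrooted tree whose leaves are the elements
of $X$, the \emph{taxa}, and whose internal nodes have degree $3$. We assume
$n=|X|\ge3$. A \emph{character} is a map $f:X\to\{0,1\}$, and $0$ and $1$ are
its \emph{states}. An \emph{extension} of $f$ to a tree $T$ gives a state to
every node of $T$ and agrees with $f$ on $X$. An edge whose ends have different
states is a \emph{mutation}. The \emph{parsimony score} $l_f(T)$ is the least
number of mutations in an extension of $f$ to $T$.

\begin{Definition}
For trees $T$ and $T'$ on $X$, the two-state maximum parsimony distance is
\[
d^2_{MP}(T,T')=\max_{f:X\to\{0,1\}}|l_f(T)-l_f(T')| .
\]
\end{Definition}

Some authors require $f$ to be surjective. This gives the same distance, since
a constant character has score $0$ on both trees.

We recall how \emph{Fitch's algorithm} computes $l_f(T)$ in linear time.
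Subdivide an edge of $T$ with a root $\rho$, so that every node other than a
leaf has two children. For nonempty sets of states $B$ and $C$, put
\[
B*C=\begin{cases}B\cap C&\text{if }B\cap C\neq\emptyset,\\
B\cup C&\text{otherwise,}\end{cases}
\qquad
\delta(B,C)=\begin{cases}0&\text{if }B\cap C\neq\emptyset,\\
1&\text{otherwise.}\end{cases}
\]
Each node $u$ receives a \emph{Fitch set} $F_f(u)$ and a count $k_f(u)$. A
taxon $x$ has $F_f(x)=\{f(x)\}$ and $k_f(x)=0$, and a node $u$ with children
$p$ and $q$ has
\begin{equation}\label{eq:fitch}
F_f(u)=F_f(p)*F_f(q),\qquad
k_f(u)=k_f(p)+k_f(q)+\delta\big(F_f(p),F_f(q)\big).
\end{equation}
Then $l_f(T)=k_f(\rho)$ \cite{Fitch,Hartigan}. This is the only outside fact
that we use, and Appendix~A recalls its proof. All integers in our algorithm
have absolute value $O(n)$, and we count each as one unit of space and each
operation on them as one step.

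\section{Separating the taxa of the first tree}\label{sec:first}

\begin{Definition}
A separator of a tree $T$ on $X$ is a set $S$ of internal nodes that meets
every path between two distinct taxa.
\end{Definition}

\begin{Lemma}\label{lem:sep}
Every tree $T$ on $X$ has a separator with at most $n/2$ nodes, and one can be
found in polynomial time.
\end{Lemma}

\begin{proof}
Root $T$ at an internal node and start with $S=\emptyset$. While at least two
taxa remain, choose a lowest node $v$ with at least two remaining taxa below
it, add $v$ to $S$, and delete $v$ together with its descendants. Every round
deletes at least two taxa, so $|S|\le n/2$.

Let $x\neq y$ be taxa. At most one taxon survives, so there is a first round
that deletes $x$ or $y$. Let $v$ be the node chosen in that round. Either
exactly one of $x,y$ lies below $v$, or both do and, because $v$ is lowest,
they lie in the subtrees of different children of $v$. In both cases the path
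from $x$ to $y$ contains $v$.
\end{proof}

Given a separator $S$ and a map $\sigma:S\to\{0,1\}$, let $l_{f,\sigma}(T)$ be
the least number of mutations in an extension of $f$ to $T$ that agrees with
$\sigma$ on $S$. Every extension agrees with some $\sigma$, so
\begin{equation}\label{eq:min}
l_f(T)=\min_{\sigma}\,l_{f,\sigma}(T).
\end{equation}
The point of fixing $\sigma$ is that the taxa no longer interact.

\begin{Lemma}\label{lem:sum}
Given a separator $S$ of $T$ and a map $\sigma:S\to\{0,1\}$, we can compute in
time $O(n)$ integers $c$ and $w_x(0),w_x(1)$, for $x\in X$, such that every
character $f$ satisfies
\[
l_{f,\sigma}(T)=c+\sum_{x\in X}w_x(f(x)).
\]
\end{Lemma}

\begin{proof}
Replace each $v\in S$ by three leaves of state $\sigma(v)$, one on each edge at
$v$; see Figure~\ref{fig:split}. This cuts $T$ into binary trees, possibly
single edges, which we call \emph{pieces}. Since $S$ is a separator, each piece
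contains at most one taxon. Its other leaves have states fixed by $\sigma$.

To extend $f$ in agreement with $\sigma$ is to choose states for the internal
nodes outside $S$. Each such node, and each edge, lies in exactly one piece.
The pieces can therefore be optimised independently, and $l_{f,\sigma}(T)$ is
the sum of their parsimony scores. Let $c$ be the total score of the pieces
without a taxon, and let $w_x(s)$ be the score of the piece containing $x$ when
$x$ has state $s$. These numbers satisfy the formula. They are found by running
Fitch's algorithm at most twice per piece, and the pieces have $2n-3$ edges in
total.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  dot/.style={circle,fill,inner sep=1.5pt},
  box/.style={draw,inner sep=2pt,font=\footnotesize}]
\node[box] (v1) at (0,0) {0};
\node[dot] (v2) at (1.2,0) {};
\node[box] (v3) at (2.4,0) {1};
\node[box] (v4) at (3.6,0) {0};
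\node[dot,label=above:$x_1$] (a1) at (-0.8,0.9) {};
\node[dot,label=below:$x_2$] (a2) at (-0.8,-0.9) {};
\node[dot,label=below:$x_3$] (a3) at (1.2,-0.9) {};
\node[dot,label=below:$x_4$] (a4) at (2.4,-0.9) {};
\node[dot,label=above:$x_5$] (a5) at (4.4,0.9) {};
\node[dot,label=below:$x_6$] (a6) at (4.4,-0.9) {};
\draw[thick] (a1)--(v1)--(v2)--(v3)--(v4)--(a5)
  (a2)--(v1) (a3)--(v2) (a4)--(v3) (a6)--(v4);

\draw[->,thick] (5.2,0)--(6.2,0);

\node[dot,label=above:$x_1$] (b1) at (7,1.1) {};
\node[dot,label=below:$x_2$] (b2) at (7,-1.1) {};
\node[dot,label=below:$x_3$] (b3) at (9.2,-1.1) {};
\node[dot,label=below:$x_4$] (b4) at (10.8,-1.3) {};
\node[dot,label=above:$x_5$] (b5) at (13.6,1.1) {};
\node[dot,label=below:$x_6$] (b6) at (13.6,-1.1) {};
\node[box] (c1) at (7.6,0.5) {0};
\node[box] (c2) at (7.6,-0.5) {0};
\node[box] (c3) at (8.2,0) {0};
\node[dot] (m) at (9.2,0) {};
\node[box] (c4) at (10.2,0) {1};
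\node[box] (c5) at (10.8,-0.5) {1};
\node[box] (c6) at (11.4,0) {1};
\node[box] (c7) at (12.4,0) {0};
\node[box] (c8) at (13,0.5) {0};
\node[box] (c9) at (13,-0.5) {0};
\draw[thick] (b1)--(c1) (b2)--(c2) (c3)--(m)--(c4) (m)--(b3)
  (c5)--(b4) (c6)--(c7) (c8)--(b5) (c9)--(b6);
\end{tikzpicture}
\caption{A separator (square nodes, marked with their states under $\sigma$)
and the seven pieces it creates. Here
$l_{f,\sigma}(T)=3+f(x_1)+f(x_2)-f(x_4)+f(x_5)+f(x_6)$.}
\label{fig:split}
\end{figure}

\section{An $O^*(1.4143^n)$ algorithm for $d^2_{MP}$}\label{sec:second}

We now turn to the second tree. There we want the parsimony score to be large,
while paying a price $w_x(s)$ for giving state $s$ to taxon $x$. By
\eqref{eq:fitch}, a subtree affects the rest of Fitch's algorithm only through
its count and its Fitch set, and there are just three possible Fitch sets.

\begin{Lemma}\label{lem:dp}
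Given a tree $T'$ on $X$ and integers $w_x(0),w_x(1)$ for $x\in X$, we can
compute
\[
\max_{f:X\to\{0,1\}}\Big(l_f(T')-\sum_{x\in X}w_x(f(x))\Big),
\]
and a character attaining it, in $O(n)$ steps.
\end{Lemma}

\begin{proof}
Root $T'$ as in Fitch's algorithm, and let $X_u$ be the set of taxa in the
subtree of a node $u$. Note that $F_f(u)$ and $k_f(u)$ depend only on the
restriction of $f$ to $X_u$. For each nonempty $A\subseteq\{0,1\}$ define
\[
D(u,A)=\max\Big\{k_f(u)-\sum_{x\in X_u}w_x(f(x))\ \Big|\
f:X_u\to\{0,1\},\ F_f(u)=A\Big\},
\]
where $\max\emptyset=-\infty$. For a taxon $x$ we have $D(x,\{s\})=-w_x(s)$ and
$D(x,\{0,1\})=-\infty$. If $u$ has children $p$ and $q$, then a map on $X_u$ is
an arbitrary pair of maps on the disjoint sets $X_p$ and $X_q$. Grouping these
pairs by their Fitch sets $B$ at $p$ and $C$ at $q$, we obtain from
\eqref{eq:fitch} that
\[
D(u,A)=\max_{B,C\,:\,B*C=A}\big(D(p,B)+D(q,C)+\delta(B,C)\big).
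\]
There are nine pairs $(B,C)$, so the table can be filled from the leaves
upwards in constant time per node. Since $l_f(T')=k_f(\rho)$, the required
value is $\max_A D(\rho,A)$. Tracing back the maximising choices gives a
character that attains it.
\end{proof}

The main theorem follows by exchanging two maxima.

\begin{Theorem}\label{thm:main}
Let $T$ and $T'$ be binary trees on a set $X$ of $n$ taxa. Then
$d^2_{MP}(T,T')$, and a character attaining it, can be computed in time
$O(2^{n/2}\cdot n)$ and polynomial space. In particular, the time is
$O(\alpha^n\cdot\mathrm{poly}(n))$ for
$\alpha=(13384+8\sqrt{2793745})^{1/22}$.
\end{Theorem}

\begin{proof}
Let $S$ be the separator of $T$ given by Lemma~\ref{lem:sep}. By
\eqref{eq:min},
\[
\max_f\big(l_f(T')-l_f(T)\big)
=\max_f\,\max_\sigma\big(l_f(T')-l_{f,\sigma}(T)\big)
=\max_\sigma\,\max_f\big(l_f(T')-l_{f,\sigma}(T)\big).
\]
There are at most $2^{n/2}$ maps $\sigma:S\to\{0,1\}$, and we try them one at a
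time. For each of them, Lemma~\ref{lem:sum} writes $l_{f,\sigma}(T)$ as
$c+\sum_x w_x(f(x))$, after which Lemma~\ref{lem:dp} finds the inner maximum on
the right. Both steps take time $O(n)$. We keep the best pair $(\sigma,f)$. Its
character attains the maximum on the left, because
$l_f(T)\le l_{f,\sigma}(T)$.

Now repeat this with $T$ and $T'$ exchanged. The larger of the two values is
$d^2_{MP}(T,T')$. Finally, $\sqrt2<\alpha$, since
$(\sqrt2)^{22}=2048<13384<\alpha^{22}$.
\end{proof}

\section{Discussion: a lower bound for separators, and more than two states}
\label{sec:disc}

\subsection{The separator cannot be made smaller}

It is shown in \cite[Section~6.3]{KMW} that even the most restricted family of
matchings considered there can have about $1.56^n$ members, so listing them
cannot give a much better bound. Theorem~\ref{thm:main} avoids this obstacle
because each choice of $\sigma$ is optimised over all characters at once. Our
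method has a limit of its own, which does not depend on the shape of the tree.

\begin{Lemma}
Every separator of a tree on $n$ taxa has at least $\lfloor n/2\rfloor$ nodes.
\end{Lemma}

\begin{proof}
Run the procedure of Lemma~\ref{lem:sep}. A round that does not choose the root
deletes exactly two taxa. Either the root is chosen in the last round, which
then deletes the final two or three taxa, or the procedure stops with at most
one taxon left. Hence there are exactly $\lfloor n/2\rfloor$ rounds. The
subtrees deleted in these rounds are disjoint, and each contains a path between
two taxa, so a separator has a node in each of them.
\end{proof}

An improvement of the base $\sqrt2$ would thus need more than a better
separator. For instance, one might try to rule out some of the maps $\sigma$.

\subsection{Characters with more states}

Let $d^t_{MP}$ be defined like $d^2_{MP}$, but for characters with at most $t$
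states. Fitch's algorithm is valid for any finite set of states, so the same
proof applies.

\begin{Theorem}
For every fixed $t\ge2$, the distance $d^t_{MP}$ between two binary trees on
$n$ taxa can be computed in time $O(t^{n/2}\cdot n)$.
\end{Theorem}

\begin{proof}
Replace $\{0,1\}$ by a set of $t$ states throughout. In Lemma~\ref{lem:sum} we
run Fitch's algorithm at most $t$ times per piece. In Lemma~\ref{lem:dp} there
are $2^t-1$ possible Fitch sets, and $D(x,A)=-\infty$ for a taxon $x$ whenever
$|A|\ge2$. For fixed $t$ both lemmas still take time $O(n)$, and there are at
most $t^{n/2}$ maps $\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dechter}
R.~Dechter. Enhancement schemes for constraint processing: backjumping,
learning, and cutset decomposition. \emph{Artificial Intelligence} 41 (1990),
273--312.

\bibitem{Deen}
E.~Deen, L.~van Iersel, R.~Janssen, M.~Jones, Y.~Murakami and N.~Zeh. A
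near-linear kernel for two-parsimony distance. arXiv:2211.00378, 2022.

\bibitem{FK}
M.~Fischer and S.~Kelk. On the maximum parsimony distance between phylogenetic
trees. \emph{Annals of Combinatorics} 20 (2016), 87--113.

\bibitem{Fitch}
W.~M.~Fitch. Toward defining the course of evolution: minimum change for a
specific tree topology. \emph{Systematic Zoology} 20 (1971), 406--416.

\bibitem{Hartigan}
J.~A.~Hartigan. Minimum mutation fits to a given tree. \emph{Biometrics} 29
(1973), 53--65.

\bibitem{KF}
S.~Kelk and M.~Fischer. On the complexity of computing MP distance between
binary phylogenetic trees. \emph{Annals of Combinatorics} 21 (2017), 573--604.

\bibitem{KIS}
S.~Kelk, L.~van Iersel and C.~Scornavacca. Phylogenetic incongruence through
the lens of Monadic Second Order logic. arXiv:1503.00368, 2015.

\bibitem{KMW}
S.~Kelk, R.~Meuwese and S.~Wagner. Convex characters, algorithms and matchings.
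arXiv:2111.12632, 2021. Theorem and section numbers refer to this version.

\bibitem{KS}
S.~Kelk and G.~Stamoulis. A note on convex characters, Fibonacci numbers and
exponential-time algorithms. \emph{Advances in Applied Mathematics} 84 (2017),
34--46.

\bibitem{MS}
W.~P.~Maddison and M.~Slatkin. Null models for the number of evolutionary steps
in a character on a phylogenetic tree. \emph{Evolution} 45 (1991), 1184--1197.

\bibitem{MW}
V.~Moulton and T.~Wu. A parsimony-based metric for phylogenetic trees.
\emph{Advances in Applied Mathematics} 66 (2015), 22--45.

\bibitem{SS}
C.~Semple and M.~Steel. \emph{Phylogenetics}. Oxford University Press, 2003.

\bibitem{SGW}
M.~Steel, L.~Goldstein and M.~S.~Waterman. A central limit theorem for the
parsimony length of trees. \emph{Advances in Applied Probability} 28 (1996),
1051--1071.

\end{thebibliography}

\section*{Appendix A: Correctness of Fitch's algorithm}

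We give the standard proof that $l_f(T)=k_f(\rho)$, for any finite set of
states. Adding the root does not change the score: the two halves of the
subdivided edge carry at least as many mutations as the edge did, and equally
many if $\rho$ copies the state of a neighbour.

Write $[P]=1$ if $P$ holds and $[P]=0$ otherwise. Let $m(u,s)$ be the least
number of mutations in the subtree of $u$ together with an extra edge joining
$u$ to a node of state $s$. We claim that
\[
m(u,s)=k_f(u)+[s\notin F_f(u)].
\]
This is clear for a taxon. Let $u$ have children $p$ and $q$. By induction, the
least number of mutations in the subtree of $u$, when $u$ has state $r$, is
\[
m(p,r)+m(q,r)=k_f(p)+k_f(q)+[r\notin F_f(p)]+[r\notin F_f(q)].
\]
Whether or not $F_f(p)$ and $F_f(q)$ intersect, \eqref{eq:fitch} shows that
this equals $k_f(u)$ for $r\in F_f(u)$ and is at least $k_f(u)+1$ for all other
$r$. Adding $[r\neq s]$ and minimising over $r$ proves the claim. For $u=\rho$,
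minimising over $r$ without the extra edge gives $l_f(T)=k_f(\rho)$.

\end{document}
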